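\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\Dbar}{\overline D}

\title{\bf On the Strict Advantage of Joint over Separate Source-Channel
Coding for Discrete Memoryless Systems: A Necessary and Sufficient Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when the joint source-channel coding (JSCC) error exponent $E_J$
of a discrete memoryless system exceeds its tandem coding exponent $E_T$.
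Zhong, Alajaji and Campbell proved that $E_T\le E_J\le 2E_T$ and gave
sufficient conditions for $E_J>E_T$, which leave a region undecided even for
binary symmetric and erasure channels. Let a nonuniform source $Q$ on $\cS$ be
sent at $t$ symbols per use of a channel with capacity $C>tH(Q)$ and zero-error
capacity $C_0<t\log|\cS|$. We prove that $E_J>E_T$ if and only if $C_0<C$. The
proof turns an arbitrary optimal channel code into a better joint code, so it
applies at rates where the channel reliability function is unknown. When
$C_0=0$ we obtain a computable lower bound on $E_J/E_T$, and we show that for
nearly uniform sources the gain $E_J-E_T$ has the order of the source
redundancy. Over the class of channels with positive transition probabilities,
our lower bound on the gain cannot be improved by any constant factor. Finally,
we extend the strict inequality to lossy transmission and to Gaussian systems.
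\end{abstract}

\section{Introduction}

A tandem (or separate) system compresses the source and then protects the
result with a channel code. Shannon \cite{shannon} showed that this suffices for
reliable transmission. He also remarked that redundancy left in the source will
usually help against noise if the receiver makes use of it. Error exponents turn
this remark into a precise question: for which source-channel pairs is the JSCC
exponent $E_J$ strictly larger than the tandem exponent $E_T$?

Gallager \cite[Problem 5.16]{gallager} and Csisz\'ar \cite{cs80,cs82} bounded
$E_J$, and Csisz\'ar's bounds meet when the dominant rate exceeds the critical
rate of the channel. Zhong, Alajaji and Campbell \cite{zac} put these bounds in
dual form and compared the two exponents for a discrete memoryless source (DMS)
and a discrete memoryless channel (DMC). They proved that $E_T\le E_J\le2E_T$.
They obtained $E_J>E_T$ when one of the two exponents is attained at or above
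the critical rate, or when a lower bound on $E_J$ exceeds an upper bound on $E_T$
\cite[Theorems 5--8]{zac}. They left the remaining pairs open; for binary
systems these form Region $\mathbf H$ of \cite[Example 4]{zac}. A comparison for
Gaussian systems followed in \cite{zac09}.

Later work showed that two classes of source words suffice for Csisz\'ar's
random-coding and expurgated bounds \cite{tauste,moeini}, and analyzed
multi-class schemes with simpler decoders \cite{bocharova}. For the binary
symmetric channel (BSC), the reliability function is also known on an interval
below the critical rate \cite{barg,burnashev}, which settles further pairs. To
our knowledge the general question has remained open. There is an obstacle to
answering it by a comparison of bounds. As the source tends to the uniform one,
both exponents tend to the reliability function at rate $t\log|\cS|$ (see
Corollary~\ref{cor:order}). Bounds that are continuous in the source and always
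separate $E_J$ from $E_T$ would therefore determine the reliability function at
all rates, and this is open even for the BSC.

We avoid the obstacle by modifying an optimal channel code, about which nothing
is assumed. We remove some of its coordinates, which raises both the rate and
the exponent per channel use. We do this in such a way that an exponentially
large set of messages keeps its error probability, while the other messages lose
a controlled amount. The likely source words are sent with the first set. The
rest of the source words are improbable enough to absorb the loss.

Our main result, Theorem~\ref{thm:main}, is that $E_J>E_T$ if and only if
$C_0<C$, under the nontriviality assumptions stated in the abstract. In
particular, the inequality is strict throughout Region $\mathbf H$ for
nonuniform sources. We then quantify the gain. Theorem~\ref{thm:lower} bounds
$E_J/E_T$ from below in terms of Gallager's source function, and
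Theorem~\ref{thm:upper} refines the upper bound $2E_T$. We do not determine
$E_J$ itself below the critical rate.

Several of our tools are classical. The reduction of JSCC to unequal protection
of messages is due to Csisz\'ar \cite{cs80} (see also \cite{borade}), who also
discusses announcing the class of the message by a prefix. Conditioning on part
of the channel output is the idea behind the straight-line bound of Shannon,
Gallager and Berlekamp \cite{sgb}. Letting source statistics replace punctured
symbols is familiar from code design \cite{garcia}. We also use Plotkin's
averaging argument \cite{plotkin}. What we add is a way to obtain several levels
of protection at once from one arbitrary code.

Section~\ref{sec:def} fixes the notation, and Section~\ref{sec:uep} gives the
code constructions. Section~\ref{sec:compare} compares $E_J$ with $E_T$.
Section~\ref{sec:lossy} treats lossy transmission, and
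Section~\ref{sec:concl} concludes. The longer proofs are in the appendices.

\section{Definitions and System Description}\label{sec:def}

\subsection{System}

The DMS has a finite alphabet $\cS$ and a distribution $Q$ with $Q(s)>0$ for all
$s$. As in \cite{zac}, $Q$ is assumed nonuniform in the lossless problem, since
for a uniform source JSCC is just channel coding. The DMC $W$ has $K$ input
letters, a finite output alphabet, capacity $C>0$ and zero-error capacity $C_0$.
We also write $W$ for its memoryless extensions. Logarithms are to base 2.

A joint source-channel code of blocklength $n$ maps $\lfloor tn\rfloor$ source
symbols to $n$ channel inputs, and maps the channel output back to a source
word. We put
\[
R_H\triangleq tH(Q),\qquad L\triangleq t\log|\cS| .
\]

\subsection{Error Exponents}

\begin{definition}
The JSCC exponent $E_J$ is the supremum of $\liminf_n-\frac1n\log P_e^{(n)}$
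over all sequences of joint source-channel codes, where $P_e^{(n)}$ is the
probability that the source word is decoded incorrectly.
\end{definition}

Gallager's source function and the source exponent per channel use are
\begin{equation}\label{eq:e}
E_s(\rho)\triangleq(1+\rho)\log\sum_sQ(s)^{\frac1{1+\rho}},\qquad
e(R)\triangleq\sup_{\rho\ge0}\,[\rho R-tE_s(\rho)].
\end{equation}
Thus $e(R)$ is $te(R/t,Q)$ in the notation of \cite{zac}. The function $tE_s$ is
convex and smooth, with value $0$ and slope $R_H$ at $\rho=0$. The function $e$
is convex, continuous on $[0,L]$, and infinite for $R>L$. We single out two
further standard properties \cite{ck,gallager}.
\begin{itemize}
\item[(S1)] If $\liminf_n\frac1n\log M_n\ge R>0$, there are source codebooks of
at most $M_n$ words whose probability of failing to represent the source word
has exponent at least $e(R)$.
\item[(S2)] The function $e$ is nondecreasing and left-continuous, it vanishes
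for $R\le R_H$, and $e(R_H+)=0$. It is strictly increasing on
$\{R\ge R_H:e(R)<\infty\}$.
\end{itemize}

For $R>0$, the reliability function $E(R)$ is the supremum of
$\liminf_n-\frac1n\log\epsilon_n$ over sequences of channel codes with $M_n$
messages, maximal error probability $\epsilon_n$, and
$\liminf_n\frac1n\log M_n\ge R$. Average error probability gives the same
function. A diagonal argument shows that the supremum is attained and that $E$
is left-continuous. It is nonincreasing, infinite for $R<C_0$, finite for
$R>C_0$, and zero for $R>C$. It is at least the random-coding exponent $E_r(R)$,
which is continuous and is positive for $R<C$ \cite{gallager}.

\begin{definition}
Following \cite{cs80} and \cite[Section 4.1]{zac}, the tandem coding exponent is
\begin{equation}\label{eq:ET}
E_T\triangleq\sup_{R>0}\min\{e(R),E(R)\}.
\end{equation}
\end{definition}
Since $e$ is left-continuous, (\ref{eq:ET}) is unchanged if $E(R)$ is replaced
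by $E(R+)$. Hence it does not depend on how $E$ is defined at a jump.

We will use Csisz\'ar's converse \cite[Lemma 2]{cs80},
\begin{equation}\label{eq:conv}
E_J\le e(R)+E(R),\qquad R_H\le R\le L.
\end{equation}
It follows by restricting the joint code of each blocklength to one source type
class, which gives a channel code.

\subsection{Channel Parameters}

Define
\begin{align*}
\kappa&\triangleq-\log\min_{x,x'}\sum_y\min\{W(y|x),W(y|x')\},\\
\Dbar&\triangleq\max_P\sum_{x,x'}P(x)P(x')\,D\bigl(W(\cdot|x)\,\|\,W(\cdot|x')\bigr).
\end{align*}
Both are positive. We have $C_0>0$ if and only if two inputs have disjoint sets
of outputs, so $\kappa<\infty$ if and only if $C_0=0$. We have $\Dbar<\infty$ if
and only if all inputs have the same set of outputs, and we then call $W$
\emph{positive}.

\subsection{The Operating Rate of Tandem Coding}

When $0<E_T<\infty$, let
\[
R_o\triangleq\sup\{R:e(R)<E_T\}.
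\]
This is the rate at which the graphs of $e$ and $E$ cross, or $L$ if $e$ stays
below $E$ up to $L$. The next lemma uses only (S2) about the source.

\begin{lemma}\label{lem:Ro}
Let $0<E_T<\infty$. Then $R_H<R_o\le C$, and
\begin{gather}
0<e(R_o)\le E_T\le E(R_o),\label{eq:Ro1}\\
E(R)\le E_T<e(R)\quad\text{for }R>R_o,\label{eq:Ro2}\\
E_T\le\max\{e(R_o),E(R_o+)\}.\label{eq:Ro3}
\end{gather}
\end{lemma}

\begin{proof}
Let $R<R_o$ and $e(R)<v<E_T$. By (\ref{eq:ET}), some $R'$ has $e(R')>v$ and
$E(R')>v$. Then $R'>R$, so $E(R)>v$. Thus $E(R)\ge E_T>0$ for all $R<R_o$. This
gives $R_o\le C$, and left-continuity gives $e(R_o)\le E_T\le E(R_o)$. Since
$e(R_H+)=0$, we have $R_o>R_H$ and hence $e(R_o)>0$.

For $R>R_o$ we have $e\ge E_T$ on $(R_o,R)$, so $e(R)>E_T$ by strict
monotonicity. Then (\ref{eq:ET}) forces $E(R)\le E_T$. Finally,
$\min\{e(R),E(R)\}$ is at most $e(R_o)$ for $R\le R_o$ and at most $E(R_o+)$ for
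$R>R_o$.
\end{proof}

\section{Unequal Error Protection from an Arbitrary Code}\label{sec:uep}

\subsection{Layered Coding}

\begin{definition}
Pairs $(r_j,a_j)$, $0\le j\le J$, with $r_j>0$ are \emph{jointly achievable} if
there is a sequence of channel codes with the following property. For each $j$,
the code of length $n$ has a set $\cM_j$ of at least $2^{nr_j-o(n)}$ messages,
each with error probability at most $2^{-na_j+o(n)}$. One decoder serves all the
sets.
\end{definition}

\begin{lemma}\label{lem:layer}
If (S1) holds and the pairs $(r_j,a_j)$ are jointly achievable, then
\[
E_J\ge\min\Bigl\{a_0,\ \min_{1\le j\le J}[e(r_{j-1})+a_j],\ e(r_J)\Bigr\}.
\]
\end{lemma}

\begin{proof}
Treating the sets $\cM_j$ in order of increasing size, choose disjoint subsets of
sizes $\lfloor|\cM_j|/(J+1)\rfloor$. Let the $j$th subset index a source
codebook given by (S1). The encoder uses the first codebook that represents the
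source word. Subset $j\ge1$ is used only if codebook $j-1$ fails, and the
encoder fails only if codebook $J$ fails. Adding these contributions to the
error probability gives the bound.
\end{proof}

With $J=0$ this recovers $E_J\ge E_T$.

\subsection{Freezing Part of the Channel Output}

In the first construction the last symbols of the codewords are not sent. The
decoder substitutes a fixed word for the missing outputs. A message is then
better protected when a longer initial part of this word fits its codeword.

\begin{lemma}\label{lem:freeze}
Let $R>0$ and $\beta>0$, and let $a\le E(R)$ be finite. For $0\le\theta\le1$ put
$r(\theta)=(1+\beta)R-\beta\theta C$, and suppose that $r(1)>0$.
\begin{itemize}
\item[(1)] For every DMC, $E(r(1))\ge(1+\beta)a$.
\item[(2)] If $W$ is positive, any finitely many of the pairs
\[
\bigl(r(\theta),\ (1+\beta)a-\beta(1-\theta)\Dbar\bigr),\qquad0\le\theta\le1,
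\]
are jointly achievable.
\end{itemize}
\end{lemma}

Part (1) is a case of the straight-line bound \cite{sgb}. Both parts are proved
in Appendix~\ref{app:freeze}.

\begin{corollary}\label{cor:line}
If $C_0<C$ and $0<E_T<\infty$, then $R_o<C$ and
\begin{equation}\label{eq:line}
E(R)\ge E_T\,\frac{C-R}{C-R_o},\qquad0<R<R_o.
\end{equation}
\end{corollary}

\begin{proof}
Since $C>C_0$, $E(C)$ is finite. Part (1) at rate $C$ gives
$E(C)\ge(1+\beta)E(C)$, so $E(C)=0$. By (\ref{eq:Ro1}), $R_o<C$. Now apply
part (1) at rate $R_o$, with $a=E_T$ and $\beta=(R_o-R)/(C-R_o)$.
\end{proof}

\subsection{Replacing Part of the Codeword by a Shorter Flag}

If $W$ has zero entries, a frozen output word may be impossible for most
codewords, and a different construction is needed. We first record the cost of
puncturing.

\begin{lemma}\label{lem:punct}
Let $C_0=0$. For all $R>0$ and $\beta>0$, we have $E(R)\le\kappa$ and
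\begin{equation}\label{eq:punct}
E((1+\beta)R)\ge(1+\beta)E(R)-\beta\kappa .
\end{equation}
In particular $E$ is continuous, and $E(R_o)=E_T$ when $E_T>0$.
\end{lemma}

The second construction selects two classes of codewords. Those in the first
class end with the same word $u$. Those in the second end with words that have
one joint type with $u$, and that agree with $u$ in a fraction at least $1/K$ of
the positions. Giving the whole second class one such ending does not change how
well a word of the first class can be told from a word of the second. The
positions where the two endings agree are then useless, and we delete them.

\begin{lemma}\label{lem:flag}
Let $C_0=0$, $0<R\le C$ and $\beta>0$, with $(1+\beta)R>\beta K\log K$. Then the
two pairs
\[
\bigl((1+\beta)R-\beta K\log K,\ (1+\beta)E(R)\bigr),\qquad
\bigl((1+\beta)R,\ (1+\beta)E(R)-\beta K\kappa\bigr)
\]
are jointly achievable.
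\end{lemma}

Lemmas~\ref{lem:punct} and~\ref{lem:flag} are proved in
Appendix~\ref{app:flag}.

\section{JSCC vs Tandem Coding Exponents}\label{sec:compare}

Throughout this section $Q$ is nonuniform and
\begin{equation}\label{eq:standing}
tH(Q)<C,\qquad t\log|\cS|>C_0 .
\end{equation}
If $tH(Q)\ge C$, both exponents are zero. If $t\log|\cS|<C_0$, both are
infinite. We leave aside the boundary $t\log|\cS|=C_0$, where the possibility of
error-free transmission can depend on how $tn$ is rounded. Under
(\ref{eq:standing}), both $e$ and $E$ are positive on $(R_H,C)$, and
$E_T\le\max\{e(L),E(L)\}$. Hence $0<E_T<\infty$.

\subsection{When Is \boldmath$E_J>E_T$?}

\begin{theorem}\label{thm:main}
For every nonuniform DMS and every DMC satisfying (\ref{eq:standing}),
\[
E_J>E_T\quad\Longleftrightarrow\quad C_0<C .
\]
In particular, if $C_0=0$, then $E_J>E_T$ whenever $tH(Q)<C$.
\end{theorem}

\begin{remark}
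The exceptional case $C_0=C$ includes noiseless channels. It must also be
excluded from \cite[Theorem 6]{zac}, whose hypotheses can hold for a noiseless
channel.
\end{remark}

\begin{proof}
(a) \emph{Case $C_0=0$.} Apply Lemma~\ref{lem:flag} at $R=R_o$ and then
Lemma~\ref{lem:layer}. Whenever $r_0\triangleq(1+\beta)R_o-\beta K\log K>0$, we
get
\begin{equation}\label{eq:three}
E_J\ge\min\bigl\{(1+\beta)E_T,\ \ e(r_0)+(1+\beta)E_T-\beta K\kappa,\ \
e((1+\beta)R_o)\bigr\}.
\end{equation}
The first term exceeds $E_T$, and so does the third by (\ref{eq:Ro2}). As
$\beta\downarrow0$ we have $r_0\uparrow R_o$, so the second term tends to
$e(R_o)+E_T$. This exceeds $E_T$ by (\ref{eq:Ro1}). A small $\beta$ therefore
gives $E_J>E_T$.

(b) \emph{Case $0<C_0<C$.} A prefix of constant length can identify one of
finitely many codes without error. Hence any finitely many pairs $(r,a)$ with
$a\le E(r)$ are jointly achievable. For $0<r_0<R_o<r_1$,
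Lemma~\ref{lem:layer} gives
\[
E_J\ge\min\{E(r_0),\ e(r_0)+E(r_1),\ e(r_1)\}.
\]
The first and third terms exceed $E_T$ by (\ref{eq:line}) and (\ref{eq:Ro2}). As
$r_0\uparrow R_o$ and $r_1\downarrow R_o$, the second tends to
$e(R_o)+E(R_o+)$. Both summands are positive, because $R_H<R_o<C$, and one of
them is at least $E_T$ by (\ref{eq:Ro3}). Their sum thus exceeds $E_T$, and so
does $E_J$.

(c) \emph{Case $C_0=C$.} Now $R_H<C<L$, and $E$ is infinite below $C$ and zero
above $C$. Hence $E_T=e(C)$. Letting $R\downarrow C$ in (\ref{eq:conv}) gives
$E_J\le e(C)$.
\end{proof}

\subsection{Lower Bounds on the Gain}

\begin{theorem}\label{thm:lower}
The bound
\begin{equation}\label{eq:ratio}
\frac{E_J}{E_T}\ \ge\ \sup_{\rho>0}\,
\frac{A(\rho)-tE_s(\rho)}{A(\rho)-\rho R_o}\ >\ 1
\end{equation}
holds with each of the following choices.
\begin{itemize}
\item[(a)] $A(\rho)=K(\kappa+\rho\log K)$, if $C_0=0$.
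\item[(b)] $A(\rho)=\max\{\Dbar,\rho C\}$, if $W$ is positive.
\end{itemize}
\end{theorem}

\begin{remark}
The rate $R_o$ may be unknown. By (\ref{eq:Ro2}), it is at least the computable
rate $\sup\{R:e(R)<E_r(R)\}$, which exceeds $R_H$. Both inequalities in
(\ref{eq:ratio}) remain true with this rate in place of $R_o$.
\end{remark}

\begin{remark}
The quantity $E_s(\rho)/\rho$ is the R\'enyi entropy $H_{1/(1+\rho)}(Q)$. The
choice $\rho=\Dbar/C$ in (b) gives
\begin{equation}\label{eq:renyi}
\frac{E_J}{E_T}\ge\frac{C-tH_\alpha(Q)}{C-R_o},\qquad\alpha=\frac C{C+\Dbar}.
\end{equation}
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
In both cases $A(\rho)\ge\rho C>\rho R_o$. Write the fraction in
(\ref{eq:ratio}) as $1+\beta$, so that
\begin{equation}\label{eq:beta}
\beta=\frac{\rho R_o-tE_s(\rho)}{A(\rho)-\rho R_o},\qquad
\rho(1+\beta)R_o-tE_s(\rho)=\beta A(\rho).
\end{equation}
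Since $tE_s(\rho)/\rho\to R_H<R_o$ as $\rho\downarrow0$, we have $\beta>0$ for
small $\rho$. Fix any $\rho$ with $\beta>0$. We show that
$E_J\ge(1+\beta)E_T$.

Since $e$ is convex and $e(0)=0$, the ratio $e(R)/R$ is nondecreasing. Letting
$R\downarrow R_o$ in (\ref{eq:Ro2}), we obtain
\begin{equation}\label{eq:top}
e((1+\beta)R_o)\ge(1+\beta)E_T .
\end{equation}

(a) For the rate $r_0$ in (\ref{eq:three}), equation (\ref{eq:beta}) gives
$\rho r_0-tE_s(\rho)=\beta K\kappa$. Hence $r_0>0$ and
$e(r_0)\ge\beta K\kappa$. With (\ref{eq:top}), all three terms in
(\ref{eq:three}) are at least $(1+\beta)E_T$.

(b) Take $R=R_o$ and $a=E_T$ in Lemma~\ref{lem:freeze}. By (\ref{eq:beta}),
\[
e(r(\theta))\ge\rho r(\theta)-tE_s(\rho)=\beta[A(\rho)-\theta\rho C]
\ge\beta(1-\theta)\Dbar .
\]
This also shows that $\rho r(1)\ge tE_s(\rho)>0$. Let $(r_j,a_j)$ be the pair of
Lemma~\ref{lem:freeze}(2) with $\theta=1-j/J$. Then $a_0=(1+\beta)E_T$,
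$r_J=(1+\beta)R_o$, and
\[
e(r_{j-1})+a_j\ge(1+\beta)E_T-\beta\Dbar/J,\qquad1\le j\le J.
\]
Apply Lemma~\ref{lem:layer} and (\ref{eq:top}), and let $J\to\infty$.
\end{proof}

\begin{example}[\textbf{Binary DMS and BSC}]
Let $Q=\{0.1,0.9\}$ and $t=0.5$, and let the crossover probability $\varepsilon$
be $0.001$ or $0.0005$. For these two systems \cite[Table 1]{zac} has only the
trivial bound $E_J/E_T\ge1$. In both, $e(L)<0.37$ and $E_r(L)>0.41$, so
$R_o=L=0.5$. Also $\Dbar=\frac12(1-2\varepsilon)\log\frac{1-\varepsilon}\varepsilon$.
Then (\ref{eq:renyi}) gives $E_J/E_T\ge1.12$ and $E_J/E_T\ge1.11$, respectively.
\end{example}

\begin{example}[\textbf{Can the Gain in Theorem~\ref{thm:lower}(b) Be Improved?}]
We show that the lower bound on $E_J-E_T$ given by (b) becomes false if it is
multiplied by any absolute constant larger than 1.

Take the $K$-ary symmetric channel with total crossover probability $K^{-1/2}$.
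Let $h_b$ and $D_b$ denote binary entropy and divergence. The sphere-packing
exponent is $D_b(\delta\|K^{-1/2})$ at rate
$\log K-h_b(\delta)-\delta\log(K-1)$. Let $R_*$ be the rate with $\delta=1/2$.
The slope there is $-s_K$, where $s_K=\log(\sqrt K-1)/\log(K-1)$. For large $K$
we have $0<s_K<1$, so $R_*$ lies above the critical rate and $E$ equals the
sphere-packing exponent near $R_*$. As $K\to\infty$, we have $s_K\to\frac12$,
$C\sim\log K$, $R_*\sim\frac12\log K$ and $E(R_*)\sim\frac14\log K$. Hence
\begin{equation}\label{eq:sK}
s_K\,\frac{C-R_*}{E(R_*)}\to1 .
\end{equation}

Fix a large $K$ and let $t=R_*$. Let each source symbol consist of a fair bit
and an independent bit with distribution $\{q,1-q\}$. Then $e(R)=tD_b(p\|q)$ at
$R=R_*+th_b(p)$, for $q\le p\le1/2$. As $q\to0$, it follows that $R_o\to R_*$
and $e(R_o)=E_T\to E(R_*)$. Since $D_b(p\|q)\le p\log(1/q)$ and $h_b(p)\ge p$,
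we have $R_o-R_*\ge E_T/\log(1/q)$. On the other hand,
$tH_\alpha(Q)-R_*=O(q^\alpha)$. The gain guaranteed by (\ref{eq:renyi}) is
therefore
\[
E_T\,\frac{R_o-tH_\alpha(Q)}{C-R_o}=(1+o(1))\,\frac{E(R_*)}{C-R_*}\,(R_o-R_*).
\]
By (\ref{eq:conv}), $E_J\le E(R_H)\le E(R_*)$. So the true gain is at most
$E(R_*)-E(R_o)=(s_K+o(1))(R_o-R_*)$. By (\ref{eq:sK}), the ratio of the two
gains can be made arbitrarily close to 1.
\end{example}

For the remaining bounds, define
\[
G_\sigma(R)\triangleq\max_{0\le\rho\le\sigma}[\rho R-tE_s(\rho)]\le e(R).
\]
This is positive when $\sigma>0$ and $R>R_H$.

\begin{proposition}
Let $0<C_0<C$ and $\sigma=E_T/(C-R_o)$. Then
\[
E_J\ge\min\Bigl\{E_T+G_\sigma(R_o),\ \inf_{R:\,e(R)\ge E_T}[e(R)+E_r(R)]\Bigr\}.
\]
\end{proposition}

\begin{proof}
Use error-free prefixes and Lemma~\ref{lem:layer} with rates
$R_H=r_0<\dots<r_{J-1}=L<r_J$. Refining the grid and using the uniform
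continuity of $e$ on $[R_H,L]$, we get
$E_J\ge\inf_{R_H\le R\le L}[e(R)+E(R+)]$.

If $R<R_o$, then by (\ref{eq:line}) and (\ref{eq:e}) the bracket is at least
$e(R)+E_T+\sigma(R_o-R)\ge E_T+G_\sigma(R_o)$. If $e(R)\ge E_T$, we use
$E(R+)\ge E_r(R)$. The only other possibility is $R=R_o$ with $e(R_o)<E_T$. Then
by (\ref{eq:Ro3}) the bracket is at least
$e(R_o)+E_T\ge E_T+G_\sigma(R_o)$.
\end{proof}

\subsection{An Upper Bound of the Same Order}

\begin{theorem}\label{thm:upper}
Let $C_0=0$ and $\sigma=(\kappa-E_T)/R_o$. Then
\[
E_J\le E_T+G_\sigma(R_o)\le2E_T .
\]
\end{theorem}

\begin{proof}
Taking $1+\beta=R_o/R$ in (\ref{eq:punct}) gives $E(R)\le E_T+\sigma(R_o-R)$ for
$R\le R_o$. By (\ref{eq:conv}),
\[
E_J-E_T\le e(R)+\sigma(R_o-R),\qquad R_H\le R\le R_o .
\]
If $tE_s'(\sigma)\le R_o$, take $R=tE_s'(\sigma)$. Then
$e(R)=\sigma R-tE_s(\sigma)$, and the right side is
$\sigma R_o-tE_s(\sigma)\le G_\sigma(R_o)$. Otherwise take $R=R_o$. The supremum
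defining $e(R_o)$ is then attained at some $\rho<\sigma$, so
$e(R_o)=G_\sigma(R_o)$. The second inequality follows from
$G_\sigma(R_o)\le e(R_o)\le E_T$.
\end{proof}

\begin{corollary}\label{cor:order}
If $C_0=0$, then
\[
\frac{E_T}{K(\kappa+\log K)}\,G_1(R_o)\ \le\ E_J-E_T\ \le\
\max\Bigl\{1,\frac\kappa{R_o}\Bigr\}\,G_1(R_o).
\]
In particular, fix $W$, $t$ and $\cS$ with $L<C$. For all $Q$ close enough to
uniform, $E_T=E(L)$, and $E_J-E_T$ lies between two positive constant multiples
of the redundancy $\log|\cS|-H_{1/2}(Q)$.
\end{corollary}

\begin{proof}
For the lower bound, take $\rho\le1$ in Theorem~\ref{thm:lower}(a) and use
(\ref{eq:beta}). For the upper bound, note that $\rho R-tE_s(\rho)$ is concave
in $\rho$ and vanishes at $0$, so $G_\sigma\le\max\{1,\sigma\}G_1$. As $Q$ tends
to the uniform distribution $U$, we have $e(L)=tD(U\|Q)\to0$. Once $e(L)<E(L)$,
we have $R_o=L$, $E_T=E(L)$ and $G_1(L)=t[\log|\cS|-H_{1/2}(Q)]$.
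\end{proof}

Thus the infimum of $E_J/E_T$ over sources and transmission rates is 1 for each
channel with $C_0=0$. Theorem~\ref{thm:main} cannot be strengthened to
$E_J\ge cE_T$ with a constant $c>1$, even one that depends on the channel.

\section{JSCC Error Exponent with a Distortion Threshold}\label{sec:lossy}

We now count an error when the per-letter distortion exceeds a threshold
$\Delta$. Let $E_J^\Delta$ be the resulting JSCC exponent. Let $E_T^\Delta$ be
given by (\ref{eq:ET}), with $e$ replaced by the lossy source exponent
$e^\Delta$ defined below.

\subsection{Discrete Systems}

Let $d\ge0$ be a finite distortion measure on $\cS\times\cS$ with $d(s,s)=0$.
The rate-distortion function $R(P,\Delta)$ is continuous in $P$ \cite{ck}. Put
\[
e^\Delta(R)\triangleq\min\{tD(P\|Q):tR(P,\Delta)\ge R\},\qquad
\min\emptyset=\infty .
\]
This is the left-continuous version of Marton's exponent \cite{marton}, per
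channel use.

\begin{theorem}
Let $C_0<C$, $0<tR(Q,\Delta)<C$ and $E_T^\Delta<\infty$. If $Q$ is not a local
maximizer of $P\mapsto R(P,\Delta)$, then $E_J^\Delta>E_T^\Delta$.
\end{theorem}

\begin{proof}
Cases (a) and (b) of the proof of Theorem~\ref{thm:main} use only (S1), (S2) and
$0<E_T<\infty$ about the source. We check these with $R_H=tR(Q,\Delta)$.

The function $e^\Delta$ is nondecreasing and vanishes exactly for $R\le R_H$, so
$E_T^\Delta>0$. It is left-continuous by compactness. Marton's theorem
\cite{marton} provides codebooks of any rate $R'$ with exponent
$\inf\{tD(P\|Q):tR(P,\Delta)>R'\}\ge e^\Delta(R')$. Letting $R'\uparrow R$ gives
(S1). Since $Q$ is not a local maximizer, $e^\Delta(R_H+)=0$.

Finally, let $R>R'\ge R_H$, and let $P$ attain $e^\Delta(R)<\infty$. Moving $P$
slightly toward $Q$ strictly decreases $D(P\|Q)$ and keeps $tR(P,\Delta)\ge R'$.
Hence $e^\Delta(R')<e^\Delta(R)$.
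\end{proof}

The condition on $Q$ holds for every binary source $\{q,1-q\}$ with
$\Delta<q<1/2$ under Hamming distortion. It cannot be dropped. For $q=1/2$, both
exponents equal $E(t(1-h_b(\Delta)))$ when this rate exceeds the critical rate
\cite[Section 5]{zac}.

\subsection{Gaussian Systems}

Consider a memoryless Gaussian source of variance $v$ with squared-error
distortion and $0<\Delta<v$, and put $R_H=\frac t2\log(v/\Delta)$. Its source
exponent \cite{ihara} is zero for $R\le R_H$, and for $R\ge R_H$ it is
\[
e^\Delta(R)=\frac{t(x-1-\ln x)}{2\ln2},\qquad x=\frac\Delta v\,2^{2R/t}.
\]
This function satisfies (S1) and (S2). It has the form (\ref{eq:e}), with
\begin{equation}\label{eq:gaussEs}
E_s(\rho)=\frac\rho2\log\frac v\Delta+\frac{(1+\rho)\ln(1+\rho)-\rho}{2\ln2}.
\end{equation}
The channel adds white Gaussian noise of unit variance, and each codeword of
length $n$ has energy at most $n\Gamma$. Its capacity is
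$C=\frac12\log(1+\Gamma)$. Its reliability function is finite, positive below
$C$, and zero above $C$.

\begin{theorem}\label{thm:gauss}
For every such system with $R_H<C$, we have $E_J^\Delta>E_T^\Delta$. Moreover,
(\ref{eq:ratio}) holds for $E_J^\Delta/E_T^\Delta$, with $E_s$ given by
(\ref{eq:gaussEs}) and $A(\rho)=\max\{\Gamma/\ln2,\ \rho C\}$.
\end{theorem}

The proof is in Appendix~\ref{app:gauss}.

\section{Conclusions}\label{sec:concl}

For a nonuniform DMS and a DMC satisfying (\ref{eq:standing}), joint coding has
a strictly larger error exponent than tandem coding unless the zero-error
capacity equals the capacity. No condition involving the critical rate is
needed, because the joint code is built from an arbitrary optimal channel code.
When $C_0=0$ the gain has a computable lower bound, and near the uniform source
it has the order of the source redundancy. Over the class of positive channels
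the constant in our lower bound is the best possible. For channels with zero
entries, we do not know whether the dependence on $K$ in
Theorem~\ref{thm:lower}(a) is necessary.

\appendix

\section{Proof of Lemma~\ref{lem:freeze}}\label{app:freeze}

Put $\ell=\lfloor\beta n\rfloor$ and $\gamma=n^{2/3}$. Call a probability
\emph{negligible} if it decays faster than every power of $n$. Take a code of
length $n+\ell$ with decoder $\varphi$, with $M\ge2^{n(1+\beta)R-o(n)}$ messages
and maximal error probability at most $\epsilon=2^{-n(1+\beta)a+o(n)}$. Write
its codewords as $(c_m,u_m)$, where the head $c_m$ has length $n$ and the tail
$u_m$ has length $\ell$.

For an output word $z$ of length $\ell$, consider the code with codewords $c_m$
and decoder $\varphi(\cdot,z)$. Let $\epsilon_m(z)$ be its error probability for
message $m$. Then
\begin{equation}\label{eq:avg}
\sum_zW(z|u_m)\,\epsilon_m(z)\le\epsilon\qquad\text{for every }m.
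\end{equation}
Let $I$ be a uniformly distributed message, and let $Z$ be the channel output
for the input $u_I$. Fix $\theta$, put $\ell'=\lfloor\theta\ell\rfloor$ and
$\ell''=\ell-\ell'$, and define
\[
\cM(z)=\{m:\epsilon_m(z)\le2^{\ell''\Dbar+2\gamma}\epsilon\},\qquad
F=\bigl\{|\cM(Z)|<M2^{-\ell'C-3\gamma}\bigr\}.
\]
We show that $\Pr(F)\to0$. The law of $Z$ does not depend on $\theta$, so for
large $n$ one word $z$ then avoids $F$ for any finitely many given values of
$\theta$. This proves (2). For $\theta=1$ we have $\ell''=0$. Reading
$\ell''\Dbar$ as $0$, the same argument then applies to every DMC and
proves (1).

Split $Z=(Z',Z'')$ and $u_m=(u_m',u_m'')$ into parts of lengths $\ell'$ and
$\ell''$. Let $\pi(m|z')$ be the posterior probability of $I=m$ given $Z'=z'$.
Given $(I,Z)$, draw a second message $\tilde I$ from $\pi(\cdot|Z')$. By Bayes'
rule,
\begin{equation}\label{eq:joint}
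\Pr(I=m,\tilde I=\tilde m,Z=z)=\frac1M\,W(z'|u'_{\tilde m})\,\pi(m|z')\,W(z''|u''_m).
\end{equation}
Call $\tilde m$ a \emph{neighbor} of $m$ if
\[
D\bigl(W(\cdot|u''_m)\,\|\,W(\cdot|u''_{\tilde m})\bigr)\le\ell''\Dbar+1,
\]
and let $\cN$ be the event that $\tilde I$ is a neighbor of $I$.

\medskip\noindent
\emph{Step 1: $\Pr(\cN,\ \tilde I\notin\cM(Z))$ is negligible.}
Given $(I,\tilde I,Z')$, the word $Z''$ has law $W(\cdot|u_I'')$. By Hoeffding's
inequality, the probability that $\cN$ occurs and the event
\[
T=\bigl\{W(Z''|u_I'')\le2^{\ell''\Dbar+\gamma}\,W(Z''|u''_{\tilde I})\bigr\}
\]
fails is negligible. Substitute the inequality defining $T$ into
(\ref{eq:joint}), sum over $m$, and use (\ref{eq:avg}). This gives
\[
\mathbb E\bigl[\mathbf 1_T\,\epsilon_{\tilde I}(Z)\bigr]\le2^{\ell''\Dbar+\gamma}\epsilon .
\]
By Markov's inequality, $\Pr(T,\ \tilde I\notin\cM(Z))\le2^{-\gamma}$.

\medskip\noindent
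\emph{Step 2: $\Pr(F\cap\cN)$ is negligible.}
Let $q^*$ be the capacity-achieving output distribution, extended to words as a
product. It satisfies $D(W(\cdot|x)\|q^*)\le C$ for all inputs $x$
\cite[Theorem 4.5.1]{gallager}. Given $\tilde I$, the word $Z'$ has law
$W(\cdot|u'_{\tilde I})$. By Hoeffding's inequality,
$W(Z'|u'_{\tilde I})\le2^{\ell'C+\gamma}q^*(Z')$ except with negligible
probability. Also $q^*(Z')\le2^\gamma P_{Z'}(Z')$ except with probability at
most $2^{-\gamma}$. Hence, except with negligible probability,
\begin{equation}\label{eq:post}
\pi(\tilde I|Z')=\frac{W(Z'|u'_{\tilde I})}{M\,P_{Z'}(Z')}\le\frac{2^{\ell'C+2\gamma}}M .
\end{equation}
Given a value of $Z$ for which $F$ occurs, the probability that
$\tilde I\in\cM(Z)$ and (\ref{eq:post}) holds is at most
$|\cM(Z)|\,2^{\ell'C+2\gamma}/M\le2^{-\gamma}$. Together with Step 1, this
proves the claim.

\medskip\noindent
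\emph{Step 3: removing $\cN$.}
Draw two messages independently from any one distribution. The divergence in the
definition of a neighbor is a sum over $\ell''$ coordinates, and each term has
mean at most $\Dbar$. By Markov's inequality, the second message is a neighbor
of the first with probability at least $p=1/(\ell''\Dbar+1)$.

Given $z'$, call $m$ \emph{isolated} if its neighbors have $\pi(\cdot|z')$-mass
less than $p/n$. Suppose that the isolated messages have mass $b>0$. Apply the
previous paragraph to $\pi(\cdot|z')$ conditioned on these messages. This gives
$pb^2\le bp/n$, so $b\le1/n$. Thus $I$ is isolated with probability at most
$1/n$. Given $(I,Z)$ with $I$ not isolated, $\cN$ has probability at least
$p/n$. Therefore
\[
\Pr(F\cap\cN)\ge\frac pn\Bigl(\Pr(F)-\frac1n\Bigr).
\]
Since $n/p=O(n^2)$, Step 2 gives $\Pr(F)\to0$. \qed

\section{Proofs of Lemmas~\ref{lem:punct} and~\ref{lem:flag}}\label{app:flag}

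Consider a code with codewords $(c_m,u_m)$, tails $u_m$ of length $\ell$, and
maximal error probability $\epsilon$. Put $p_m(y)=W(y|c_m)$. For weights
$w_m\ge0$, the least value of $\sum_mw_m\Pr(\text{error}\mid m)$ over all
decoders is
\[
\cE(w)=\sum_{y,z}\Bigl[\sum_mw_mp_m(y)W(z|u_m)-\max_mw_mp_m(y)W(z|u_m)\Bigr].
\]
The given decoder shows that
\begin{equation}\label{eq:Ew}
\cE(w)\le\epsilon\sum_mw_m .
\end{equation}
The same quantity for the code without its tails is
\[
\cE_0(w)=\sum_y\Bigl[\sum_mw_mp_m(y)-\max_mw_mp_m(y)\Bigr].
\]
We claim that
\begin{equation}\label{eq:E0}
\cE_0(w)\le2^{\ell\kappa}\,\cE(w).
\end{equation}
For nonnegative numbers $x_m$ and any index $m^*$,
\begin{equation}\label{eq:elem}
\sum_mx_m-\max_mx_m\ge\sum_{m\ne m^*}\min\{x_m,x_{m^*}\}.
\end{equation}
Indeed, on the right, bound the term of one maximizing index by $x_{m^*}$ and
every other term by $x_m$. For each $y$, let $m^*$ maximize $w_mp_m(y)$, and
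apply (\ref{eq:elem}) with $x_m=w_mp_m(y)W(z|u_m)$. This gives
\[
\cE(w)\ge\sum_y\sum_{m\ne m^*}w_mp_m(y)\sum_z\min\{W(z|u_m),W(z|u_{m^*})\}.
\]
A minimum of two products is at least the product of the minima, so the inner
sum is at least $2^{-\ell\kappa}$. This proves (\ref{eq:E0}).

\begin{proof}[Proof of Lemma~\ref{lem:punct}]
Take the whole codeword as the tail, and give weight 1 to two messages and 0 to
the others. Then (\ref{eq:Ew}) and (\ref{eq:E0}) give
$1\le2^{\ell\kappa+1}\epsilon$, so $E(R)\le\kappa$.

Next, take codes of length $n+\ell$ attaining $E(R)$, with
$\ell=\lfloor\beta n\rfloor$ and equal weights. Removing the tails leaves a code
of length $n$ with average error probability at most $2^{\ell\kappa}\epsilon$.
This proves (\ref{eq:punct}). Letting $\beta\downarrow0$ shows that $E$ is
right-continuous, hence continuous. Then $E(R_o)=E_T$ by (\ref{eq:Ro1}) and
(\ref{eq:Ro2}).
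\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:flag}]
Put $k=\lfloor\beta n\rfloor$ and $\ell=Kk$. Since $R\le C\le\log K$, the
hypothesis gives $\beta K<1+\beta$, so $\ell\le n+k$. Take a code of length
$n+k$ with $M\ge2^{n(1+\beta)R-o(n)}$ messages and maximal error probability
$\epsilon\le2^{-n(1+\beta)E(R)+o(n)}$. Let its tails have length $\ell$.

\medskip\noindent
\emph{Step 1: choosing the two classes.}
Let $U$ and $U'$ be the tails of two independent, uniformly chosen messages. In
each position they agree with probability at least $1/K$. The number of
agreements is thus an integer in $[0,\ell]$ with mean at least $k$. It follows
that they agree in at least $k$ positions with probability at least $1/\ell$.

The words $u$ with $\Pr(U=u)<K^{-\ell}/(2\ell)$ have total probability at most
$1/(2\ell)$. Hence there is a word $u$ with
\[
\Pr(U=u)\ge\frac{K^{-\ell}}{2\ell},\qquad
\Pr(U'\text{ agrees with }u\text{ in at least }k\text{ positions})\ge\frac1{2\ell}.
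\]
Let $\cA$ be the set of messages with tail $u$. Sort the messages whose tails
agree with $u$ in at least $k$ positions by the joint type of $(u,u_m)$, and let
$\cB$ be the largest group. Then
\[
|\cA|\ge\frac{MK^{-\ell}}{2\ell},\qquad|\cB|\ge\frac M{2\ell(\ell+1)^{K^2}} .
\]
These sets are disjoint or equal. If they are equal, replace them by two halves
of the common set. In either case $\cA$ and $\cB$ have at least the two rates
stated in the lemma.

\medskip\noindent
\emph{Step 2: the new code.}
Let $v$ be the tail of one message in $\cB$. Delete from $u$ and $v$ the same
$k$ positions, chosen among those where they agree, to get $\bar u$ and
$\bar v$. Assign the codeword $(c_m,\bar u)$ to $m\in\cA$ and the codeword
$(c_m,\bar v)$ to $m\in\cB$. This code has length $n$.

For $f,g\ge0$ define
\[
\phi_{u,v}(f,g)=\sum_z\min\{fW(z|u),\,gW(z|v)\}.
\]
This function depends only on the joint type of $(u,v)$. Deleting a position
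where $u$ and $v$ agree does not change it, since that position contributes a
common factor that sums to 1. Therefore
\begin{equation}\label{eq:phi}
\phi_{\bar u,\bar v}=\phi_{u_m,u_{m'}}\qquad\text{for all }m\in\cA,\ m'\in\cB .
\end{equation}

\medskip\noindent
\emph{Step 3: the error probabilities.}
Let $w^\cA$ spread total weight 1 uniformly over $\cA$. Let $w^\cB$ spread total
weight $2^{-\ell\kappa}$ uniformly over $\cB$. Put $w=w^\cA+w^\cB$ and
\[
f(y)=\max_{m\in\cA}w_mp_m(y),\qquad g(y)=\max_{m\in\cB}w_mp_m(y).
\]
Since $\max\{x,x'\}=x+x'-\min\{x,x'\}$, the least weighted error of the new code
is exactly
\[
\cE_0(w^\cA)+\cE_0(w^\cB)+\sum_y\phi_{\bar u,\bar v}(f(y),g(y)).
\]
All messages in $\cA$ had the same tail in the original code, so
$\cE_0(w^\cA)=\cE(w^\cA)\le\epsilon$. By (\ref{eq:E0}) and (\ref{eq:Ew}),
$\cE_0(w^\cB)\le\epsilon$.

For the last term, fix $y$, and let $m\in\cA$ and $m'\in\cB$ attain $f(y)$ and
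$g(y)$. By (\ref{eq:phi}),
\[
\phi_{\bar u,\bar v}(f(y),g(y))
=\sum_z\min\{w_mp_m(y)W(z|u_m),\ w_{m'}p_{m'}(y)W(z|u_{m'})\}.
\]
Since $m\ne m'$, (\ref{eq:elem}) shows that each minimum is at most the
corresponding bracket in the definition of $\cE(w)$. The last term is thus at
most $\cE(w)\le2\epsilon$.

Hence some decoder for the new code has weighted error at most $4\epsilon$. Its
average error probability is at most $4\epsilon$ on $\cA$ and at most
$4\cdot2^{\ell\kappa}\epsilon$ on $\cB$. At least half the messages of each
class have error probability at most twice these bounds. Since
$\ell\kappa\le n\beta K\kappa$, the lemma follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:gauss}}\label{app:gauss}

We have $0<E_T^\Delta\le e^\Delta(C)<\infty$. It suffices to prove
Lemma~\ref{lem:freeze} for the Gaussian channel with $\Dbar=\Gamma/\ln2$. The
proofs of Lemmas~\ref{lem:Ro} and~\ref{lem:layer}, Corollary~\ref{cor:line} and
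Theorem~\ref{thm:lower}(b) then apply unchanged.

We follow Appendix~\ref{app:freeze}, with heads of length
$n-\lceil n^{3/5}/\Gamma\rceil$. Rotating a code and its decoder does not change
the error probabilities. Under a uniformly random rotation, the energy of a
codeword on $b$ given coordinates has mean at most $b\Gamma$ and variance
$O(n)$. Consider the head and the finitely many tail segments $u',u''$ determined
by the given values of $\theta$. By Chebyshev's inequality, some rotation leaves
at least half the codewords with energy at most $b\Gamma+n^{3/5}$ on each of
these segments, where $b$ is the length of the segment. Keep only these
codewords. Their heads, padded with zeros to length $n$, satisfy the power
constraint.

Let $q^*$ be the centered Gaussian density of variance $1+\Gamma$. For every
message,
\[
D\bigl(W(\cdot|u_m')\,\|\,q^*\bigr)
=\ell'C+\frac{\|u_m'\|^2-\ell'\Gamma}{2(1+\Gamma)\ln2}\le\ell'C+O(n^{3/5}).
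\]
For two independent messages $m,\tilde m$ with any common distribution,
\[
\mathbb E\,D\bigl(W(\cdot|u''_m)\,\|\,W(\cdot|u''_{\tilde m})\bigr)
=\frac{\mathbb E\|u''_m-u''_{\tilde m}\|^2}{2\ln2}
\le\frac{\mathbb E\|u''_m\|^2}{\ln2}\le\ell''\Dbar+\frac{n^{3/5}}{\ln2}.
\]
Use the last bound in place of $\ell''\Dbar$ in the definitions of a neighbor
and of $p$. The extra terms in both displays are $o(\gamma)$.

The log-likelihood ratio in Step 1 is Gaussian with variance $O(n)$. The one in
Step 2 is such a variable plus a fixed multiple of a chi-square variable with
$\ell'$ degrees of freedom. By the standard tail bounds, each exceeds its mean
by $\gamma/2$ with negligible probability. This replaces the two uses of
Hoeffding's inequality. The rest of Appendix~\ref{app:freeze} holds with
densities and integrals in place of probabilities and sums. \qed

\end{document}
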